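\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{sublemma}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\newcommand{\del}{\backslash}

\begin{document}

\begin{abstract}
Let $h_q(r)$ be the largest size of a simple rank-$r$ matroid that is representable over $GF(q)$ and has no $M(K_4)$-minor. This function is known when $q$ is $2$ or $3$. In 1988, Kung showed that it is linear in $r$ for every $q$, but his coefficient has order $q^{q-1}$. We prove that $h_q(r) = O(q^{3/2}r)$ and that the exponent $\tfrac{3}{2}$ is best possible. For every sufficiently large square $q$, we show that the growth rate $\lim_{r\to\infty} h_q(r)/r$ lies between $\tfrac12 q^{3/2}$ and $\tfrac12 q^{3/2}+q$, and that the extremal matroids of odd rank are exactly the parallel connections of extremal matroids of rank three. The lower bound comes from Hermitian unitals.
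\end{abstract}

\title[Dense matroids with no $M(K_4)$-minor]{On the densest representable matroids with no $M(K_4)$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We refer to Oxley~\cite{Ox11} for undefined matroid terms, and write $\varepsilon(M)$ for the size of $\si(M)$. Given a prime power $q$, let $\cM_q$ consist of the simple $GF(q)$-representable matroids with no $M(K_4)$-minor, and let $h_q(r)$ be the largest size of a rank-$r$ member of $\cM_q$.

The basic problem of extremal matroid theory, as formulated by Kung~\cite{Ku93}, is to find the size function of a class and the matroids that attain it. For $\cM_q$, this has been done over the two smallest fields. The connected members of $\cM_2$ are series-parallel networks~\cite{Br71}, so $h_2(r)=2r-1$. Oxley~\cite{Ox87} determined the structure of $\cM_3$; for odd $r$, one has $h_3(r)=4r-3$, attained by parallel connections of copies of $AG(2,3)$. For arbitrary $q$, Kung~\cite{Ku88} proved the following bound, which holds even if representability is replaced by the absence of a $U_{2,q+2}$-minor.

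\begin{theorem}\label{kung}
For every prime power $q$ and every positive integer $r$,
$$h_q(r) \le (6q^{q-1}+8q)\,r.$$
\end{theorem}

Linear bounds with $M(K_t)$ in place of $M(K_4)$ were later obtained by Geelen and Whittle~\cite{GW03}, by Geelen~\cite{Ge11}, and by Nelson, Norin, and Rivera Omana~\cite{NNR}. When $t=4$, their coefficients exceed that of Theorem~\ref{kung}, which appears to be the best in the literature. In the other direction, the crowns of \cite{NNR}, which for $t=4$ are parallel connections of full lines, give $h_q(r)\ge q(r-1)+1$.

Much denser examples exist when $q$ is a square. A copy of $M(K_4)$ in a projective plane consists of the six intersection points of four lines, no three of which are concurrent. O'Nan~\cite{ON72} showed that this configuration does not occur in the Hermitian unital; see also \cite[Proposition~1]{MV24}. This gives the lower bound in the next result.

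\begin{proposition}\label{rank3}
For every $q$, we have $h_q(3)\le q^{3/2}+2q+1$. If $q$ is a square, then $h_q(3)\ge q^{3/2}+1$.
\end{proposition}

Our main result is that, in every rank exceeding two, parallel connections of unitals are asymptotically as dense as possible.

\begin{theorem}\label{main}
There is an absolute constant $q_0$ such that, for every prime power $q\ge q_0$ and every positive integer $r$,
$$h_q(r)\le \left(q^{3/2}+2q\right)\left\lfloor \tfrac{r-1}{2}\right\rfloor+q^{1.496}+1.$$
If $q$ is a square, then $h_q(r)\ge q^{3/2}\left\lfloor \frac{r-1}{2}\right\rfloor+1$.
\end{theorem}

Using Theorem~\ref{kung} for the fields of order less than $q_0$, we get an absolute constant $C$ such that $h_q(r)\le Cq^{3/2}r$ for all $q$ and $r$. Over large fields of square order, we can also describe the extremal matroids of odd rank. An \emph{iterated parallel connection} of a list of matroids is obtained by repeatedly replacing two matroids in the list by a parallel connection of them, until one matroid remains.

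\begin{theorem}\label{exact}
Let $q\ge q_0$ be a square prime power. Then
$$\lim_{r\to\infty}\frac{h_q(r)}{r}=\frac{h_q(3)-1}{2}\in\left[\tfrac12q^{3/2},\ \tfrac12q^{3/2}+q\right].$$
For every positive integer $k$, we have $h_q(2k+1)=k(h_q(3)-1)+1$. The rank-$(2k+1)$ members of $\cM_q$ of this size are precisely the iterated parallel connections of $k$ rank-$3$ members of $\cM_q$, each of size $h_q(3)$.
\end{theorem}

Both theorems are deduced from the following result, whose proof occupies most of the paper.

\begin{theorem}\label{conn}
Let $q\ge q_0$, and let $M$ be a $3$-connected member of $\cM_q$ of rank at least four. Then $M$ has an element $v$ such that
$$|E(M)|-\varepsilon(M/v)\le q^{1.496}.$$
\end{theorem}

All that matters about the exponent $1.496$ is that it is less than $\tfrac32$. We have not optimized it, and the resulting $q_0$ is very large. Two questions remain for large fields. When $q$ is not a square, we prove only an upper bound and do not know the order of $h_q(3)$. When $q$ is a square, we determine $h_q(3)$ only to within $2q$. The next statement would make Theorem~\ref{exact} completely explicit.

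\begin{conjecture}
For every sufficiently large square prime power $q$, we have $h_q(3)=q^{3/2}+1$.
\end{conjecture}

The proof of Theorem~\ref{conn} takes place in Kung's long-line graph~\cite{Ku88} and adapts two ideas of Mader. The first is that a minor-minimal dense graph has a small dense neighbourhood~\cite{Ma68}. The second is that subtracting a constant from a density condition forces a minimal example to be well connected~\cite{Ma72}. Lemma~\ref{four} deals with sets whose two-coordinate projections have no $4$-cycles; such sets were studied by Fischer and Matou\v{s}ek~\cite{FM01}. The final induction, which either contracts an element lying in few triangles or splits the matroid along a $2$-separation, is of the kind used by Campbell, Grace, Oxley, and Whittle~\cite{CGOW} for matroids of small density.

\section{Preliminaries}

Here we prove Proposition~\ref{rank3} and record three ways of finding an $M(K_4)$-minor. We view a rank-$r$ member $M$ of $\cM_q$ as a restriction of $PG(r-1,q)$. The flats of the latter are called \emph{projective} points, lines, and planes to distinguish them from flats of $M$, and $ab$ denotes the projective line through distinct points $a$ and $b$.

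A line of $M$ is \emph{long} if it has at least three elements. Distinct elements are \emph{adjacent}, or are \emph{neighbours}, if they lie on a common long line. We write $d(v)$ for the number of neighbours of $v$, and $e_M(Y)$ for the number of unordered adjacent pairs in a set $Y$. We abbreviate $e_M(E(M))$ to $e(M)$.

For distinct elements $b$ and $b'$, let $G(b,b')$ be the bipartite graph whose vertices are the lines of $M$ containing exactly one of $b$ and $b'$, and in which each element $x$ outside $\cl(\{b,b'\})$ is an edge joining $\cl(\{b,x\})$ to $\cl(\{b',x\})$. This graph is simple.

\begin{lemma}\label{c4}
Let $b$ and $b'$ be distinct elements of a member of $\cM_q$. Then $G(b,b')$ has no $4$-cycle. Hence a subgraph with at most $y$ vertices in each class has at most $\min\{y^{3/2}+y,\,2y^{3/2}\}$ edges.
\end{lemma}

\begin{proof}
The vertices of a $4$-cycle would be four coplanar lines, no three concurrent, whose intersection points are $b$, $b'$, and the four edges of the cycle. These six elements would form a copy of $M(K_4)$. The bound $y^{3/2}+y$ is the K\H{o}v\'ari--S\'os--Tur\'an bound~\cite{KST} for bipartite graphs with no $4$-cycle. It implies the bound $2y^{3/2}$ when $y\ge1$, and there are no edges when $y<1$.
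\end{proof}

\begin{proof}[Proof of Proposition~\ref{rank3}]
In rank three, each class of $G(b,b')$ has at most $q$ vertices, and at most $q+1$ elements lie on $bb'$. Thus Lemma~\ref{c4} gives the upper bound.

Now let $q=s^2$, and put $\langle x,y\rangle=x_1y_1^s+x_2y_2^s+x_3y_3^s$. The Hermitian unital consists of the $s^3+1$ points $x$ of $PG(2,q)$ with $\langle x,x\rangle=0$. For completeness, we verify O'Nan's observation. An $M(K_4)$-minor would be a restriction and, after scaling, would consist of independent vectors $z_1,z_2,z_3$ together with $z_1-z_2$, $z_1-z_3$, and $z_2-z_3$. Then $\langle z_i,z_i\rangle=0$ and $\langle z_i,z_j\rangle=-\langle z_j,z_i\rangle$ for all $i$ and $j$. So the $3\times3$ matrix $(\langle z_i,z_j\rangle)$ is alternating, and is therefore singular. But its determinant is $\det(z_1,z_2,z_3)^{s+1}$, which is non-zero.
\end{proof}

A \emph{fork} of $M$ is an ordered triple $(c,a,b)$ of non-collinear elements in which $c$ is adjacent to both $a$ and $b$. For each fork, fix a third element $a'$ of $M$ on $ca$ and a third element $b'$ on $cb$. The projective point in which $ab$ meets $a'b'$ is the \emph{cross point} of the fork. No three of $ca$, $cb$, $ab$, and $a'b'$ are concurrent, so the cross point, together with $c,a,a',b,b'$, forms a copy of $M(K_4)$. In particular, it differs from $a$ and $b$.

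\begin{lemma}\label{cross}
Let $M\in\cM_q$.
\begin{itemize}
\item[(i)] Forks with the same cross point span the same plane.
\item[(ii)] For distinct elements $a$ and $b$, fewer than $q$ planes are spanned by forks of the form $(c,a,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose two forks have cross point $x$ and span distinct projective planes $\Pi$ and $\Pi'$. The plane $\Pi'$ is spanned by two projective lines through $x$, each containing two elements of $M$. Thus there are distinct elements $u$ and $w$ such that $x\in uw$ and $u\notin\Pi$. Contracting $u$ leaves $\Pi$ intact and makes $w$ parallel to $x$. Hence $M/u$ has an $M(K_4)$-restriction, a contradiction. This proves (i). Part (ii) follows because the cross point of $(c,a,b)$ is one of the $q-1$ points of $ab-\{a,b\}$.
\end{proof}

For the rest of the paper, let $m=4q+1$, and let $\cS_q$ consist of the members of $\cM_q$ in which every flat of rank at most three has at most $m$ elements. This class is closed under restriction.

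\begin{lemma}\label{planes}
Every $3$-connected member of $\cM_q$ of rank at least four is in $\cS_q$.
\end{lemma}

\begin{proof}
Let $M$ be such a matroid and suppose it has a plane $P$ with $|P|>m$. Write $\sqcap(X,Y)$ for $r(X)+r(Y)-r(X\cup Y)$. We first reduce to rank four.

\begin{sublemma}\label{three}
$M$ has a rank-$4$ minor $N'$ with $N'|P=M|P$ that has an independent set $\{z_1,z_2,z_3\}$ disjoint from $\cl_{N'}(P)$.
\end{sublemma}

Let $K_0$ be a component of $M/P$. As $M/P$ has no loops or coloops, $|K_0|\ge2$. Since $M$ is $3$-connected,
$$\sqcap(K_0,P)=r(K_0)+r(E(M)-K_0)-r(M)\ge2.$$
We can therefore choose a minimal minor $N$ of $M|(P\cup K_0)$ such that $N|P=M|P$, the matroid $N/P$ is connected, and $\sqcap_N(K,P)\ge2$, where $K=E(N)-P$. Then $|K|\ge2$, so $N/P$ is loopless.

Take $z\in K$. Contracting $z$ changes neither the restriction to $P$ nor the value of $\sqcap$, so $(N/P)/z$ is disconnected. By Tutte's theorem that the deletion or the contraction of each element of a connected matroid is connected \cite[Theorem~4.3.1]{Ox11}, the matroid $(N/P)\del z$ is connected. Minimality now gives $\sqcap_N(K-z,P)\le1$. Removing $z$ from $K$ lowers $\sqcap_N(K,P)$ by at most one, and does not lower it if $z\in\cl_N(K-z)$. Hence $K$ is independent in $N$ and $\sqcap_N(K,P)=2$.

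It follows that $(N/P)^*$ is a connected matroid of rank two, so it has a triangle $Z=\{z_1,z_2,z_3\}$. Then $K-Z$ is independent in $N/P$, and $(N/P)/(K-Z)\cong U_{1,3}$. Thus \ref{three} holds with $N'=N/(K-Z)$.

Represent $N'$ in $PG(3,q)$. The projective planes spanned by $P$ and $Z$ meet in a line $X$. For $i<j$, let $x_{ij}$ be the point in which $z_iz_j$ meets $X$. For each such pair, at most $q$ elements $p$ of $P-X$ are the only element of $P$ on $px_{ij}$. Since $|P|>(q+1)+3q$, there is an element $p$ of $P-X$ such that each of the three lines $px_{ij}$ contains an element $u_{ij}$ of $P-p$. Projection from $p$ onto the plane spanned by $Z$ sends $u_{ij}$ to $x_{ij}$. Thus $Z\cup\{u_{12},u_{13},u_{23}\}$ is a copy of $M(K_4)$ in $N'/p$, a contradiction.
\end{proof}

\section{The $3$-connected matroids of rank at least four}

The goal of this section is Theorem~\ref{conn}. Lemmas~\ref{four} and~\ref{rank4} limit the dense subgraphs that can occur in the long-line graph of a member of $\cS_q$, while Lemma~\ref{contract} will produce such a subgraph in a minimal counterexample. All constants implicit in $O$-notation are absolute, and logarithms are natural. Let
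$$\alpha=q^{1.495},\qquad \beta=q^{1.49},\qquad \Lambda=\log(q+1).$$

\begin{lemma}\label{four}
Let $B$ be a four-element independent set in a member $M$ of $\cM_q$. At most $160q^{5/4}$ elements outside $\cl(B)$ are adjacent to every element of $B$.
\end{lemma}

\begin{proof}
Fix a rank-$5$ flat $F$ containing $B$, and let $Z$ be the set of elements of $F-\cl(B)$ that are adjacent to every element of $B$. Assume that $Z\ne\emptyset$. For $I\subseteq B$, let $Z_I$ be the image of $Z$ in $\si(M/I)$. For a positive integer $s$, call a non-empty subset $T$ of $Z_I$ \emph{$s$-thick} if, for all $w\in T$ and $b\in B-I$, the line of $\si(M/I)$ through $b$ and $w$ contains at least $s$ members of $T-w$.

\begin{sublemma}\label{square}
Suppose $|I|\le2$ and $b'\in B-I$. If $T\subseteq Z_I$ is $s$-thick, then its image in $Z_{I\cup b'}$ is $s^2$-thick.
\end{sublemma}

Take $w\in T$ and $b\in B-(I\cup b')$, and work in $\si(M/I)$. The line $b'w$ contains distinct members $w_1,\dots,w_s$ of $T-w$, and each line $bw_i$ contains $s$ members of $T-w_i$. These $s^2$ points lie in the plane spanned by $\{b,b',w\}$, and none is on $b'w$. No two of them are collinear with $b'$. This is clear for two on the same line $bw_i$; for points on $bw_i$ and $bw_j$ with $i\ne j$, the line joining them would form a $4$-cycle of $G(b,b')$ with $bw_i$, $b'w$, and $bw_j$. When $b'$ is contracted, we thus obtain $s^2$ distinct points other than $w$ on the line through $b$ and $w$. This proves~\ref{square}.

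\begin{sublemma}\label{peel}
If $Z_I$ has no $s$-thick subset, then $|Z_I|\le s\sum_{b\in B-I}|Z_{I\cup b}|$.
\end{sublemma}

Indeed, we can exhaust $Z_I$ by repeatedly choosing a line through some $b\in B-I$ that contains between $1$ and $s$ of the remaining points, and removing those points. Such a line corresponds to a member of $Z_{I\cup b}$ and is chosen at most once. Hence \ref{peel} holds.

Let $y_F=\sum_{|I|=2}|Z_I|$. Suppose $|I|=2$ and $T\subseteq Z_I$ is $s$-thick. By~\ref{square}, for $b'\in B-I$, the image of $T$ in $Z_{I\cup b'}$ has more than $s^2$ members. Each has more than $s$ preimages, so $s^3<y_F$. Applying \ref{square} again, we see that an $s$-thick subset of $Z_I$ forces $s^6<y_F$ when $|I|=1$, and forces $s^{12}<y_F$ when $I=\emptyset$. Now \ref{peel}, with $s=\lceil y_F^{1/6}\rceil$, gives $|Z_I|\le2y_F^{7/6}$ when $|I|=1$. With $s=\lceil y_F^{1/12}\rceil$, it then gives $|Z|\le16y_F^{5/4}$.

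When $I=\{a,b\}$, a member of $Z_I$ corresponds to a plane spanned by a fork $(c,a,b)$, and this plane, together with $B$, spans $F$. By Lemma~\ref{cross}(ii), we have $\sum_Fy_F\le6q$. Summing over $F$, we get at most $16(6q)^{5/4}\le160q^{5/4}$ elements.
\end{proof}

The last lemma says nothing about common neighbours inside $\cl(B)$. These are controlled by the next result.

\begin{lemma}\label{rank4}
If $q$ is sufficiently large and $M$ is a rank-$4$ member of $\cS_q$, then $e(M)\le\beta^2$.
\end{lemma}

\begin{proof}
Let $n=|E(M)|$ and assume first that $n\le2q^{3/2}$. Let $k=q^{0.4}$. Call a line of $M$ \emph{rich} if it has at least $k+1$ elements, and a plane of $M$ \emph{large} if it has more than $q^{0.9}$ elements. In this proof, a \emph{triple} is an ordered triple of non-collinear elements. It is \emph{plain} if no two of its members span a rich line. We bound the number of forks in four steps.

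\begin{sublemma}\label{s1}
The number of triples that are not plain is $O(q^{4.45})$.
\end{sublemma}

Let $\rho(x)$ be the number of elements that span a rich line with $x$. Then $\sum_x\rho(x)^2$ counts the choices of $(b,b',x)$ in which each of $b$ and $b'$ spans a rich line with $x$. Of these, $O(n^2q)$ have rank two. For the others, fix distinct $b$ and $b'$, and consider a plane containing them that has $p$ elements off $bb'$. Apart from $\cl(\{b,b'\})$, this plane has at most $p/k$ rich lines through each of $b$ and $b'$. By Lemma~\ref{c4}, it contains at most $2(p/k)^{3/2}\le2pm^{1/2}k^{-3/2}$ choices for $x$. The numbers $p$ sum to at most $n$, so there are $O(q^{1.4})$ choices for $x$ altogether. Hence $\sum_x\rho(x)^2=O(q^{4.4})$. By the Cauchy--Schwarz inequality, $\sum_x\rho(x)=O(q^{2.95})$, and multiplying by $3n$ gives \ref{s1}.

\begin{sublemma}\label{s2}
The number of plain triples that span large planes is $O(q^{4.4})$.
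\end{sublemma}

Let $\tau(b,x)$ be the number of such triples of the form $(b,b',x)$. Then $\sum\tau(b,x)^2$ counts the choices of $(b,b',b'',x)$ in which both $(b,b',x)$ and $(b,b'',x)$ are such triples. At most $n^3m$ of these have rank three. For the others, fix $b$, $b'$, and $b''$. The lines $\cl(\{b,b'\})$ and $\cl(\{b,b''\})$ are not rich, so each is in at most $n/(q^{0.9}-k-1)=O(q^{0.6})$ large planes. In $\si(M/b)$, these planes become lines through $b'$ and $b''$, respectively. By Lemma~\ref{c4} applied to $\si(M/b)$, there are $O(q^{0.9})$ choices for $\cl(\{b,x\})$. This line is not rich, so there are $O(q^{1.3})$ choices for $x$. Thus $\sum\tau(b,x)^2=O(q^{5.8})$. As the sum has at most $n^2$ terms, \ref{s2} follows from the Cauchy--Schwarz inequality.

\begin{sublemma}\label{s3}
The number of triples spanning a plane $P$ with $4q^{1/2}<|P|\le q^{0.9}$ is $O(q^{4.4})$.
\end{sublemma}

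For each of the $Q=q^3+q^2+q+1$ planes $\Pi$ of $PG(3,q)$, let $n_\Pi=|\Pi\cap E(M)|$. A uniformly random plane contains a given point with probability $(q^2+q+1)/Q$, and two given points with probability $(q+1)/Q$. So the mean $\mu$ of $n_\Pi$ is at most $n/q\le2q^{1/2}$. Since $(q+1)Q\le(q^2+q+1)^2$, the variance is at most $\mu$. If $n_\Pi>4q^{1/2}$, then $n_\Pi^2\le4(n_\Pi-\mu)^2$. The number of triples in question is therefore at most
$$4q^{0.9}\sum_\Pi(n_\Pi-\mu)^2\le4q^{0.9}Q\mu=O(q^{4.4}).$$

\begin{sublemma}\label{s4}
The number of plain forks spanning a plane with at most $4q^{1/2}$ elements is $O(q^{4.4})$.
\end{sublemma}

There are $Q$ choices for the cross point $x$ of such a fork $(c,a,b)$. By Lemma~\ref{cross}(i), the point $x$ determines the plane, so there are then at most $16q$ choices for $(c,a)$. Finally, $b$ lies on the projective line $xa$, which has fewer than $k+1$ elements of $M$. This proves~\ref{s4}.

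By \ref{s1}--\ref{s4}, there are $O(q^{4.45})$ forks. On the other hand, their number is at least
$$\sum_c d(c)(d(c)-q)\ge\frac{4e(M)^2}{n}-n^2q.$$
Hence $e(M)=O(q^{2.975})$, which is less than $\beta^2=q^{2.98}$ when $q$ is large.

It remains to rule out the case $n>2q^{3/2}$. In that case, let $M'$ be a restriction of $M$ to $\lfloor2q^{3/2}\rfloor$ elements. Then $M'$ is in $\cS_q$ and has more than $m$ elements, so it has rank four. The non-neighbours in $M'$ of an element $v$ give distinct points of $M'/v$, so there are at most $h_q(3)$ of them. By Proposition~\ref{rank3}, every element of $M'$ has at least $\tfrac12q^{3/2}$ neighbours in $M'$. Thus $e(M')\ge\tfrac14q^3$, contrary to the bound just proved.
\end{proof}

We shall measure a matroid by a weighted count of its long lines. For real $x\ge2$, and for a simple $GF(q)$-representable matroid $M$, define
$$f(x)=\tfrac12(x-1)(x-2)\log x\qquad\text{and}\qquad W(M)=\sum_Lf(|L|),$$
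where $L$ ranges over the lines of $M$. The function $f$ is increasing and $f(2)=0$. For integers $k$ with $3\le k\le q+1$, we have $\tfrac13\binom k2\le f(k)\le\Lambda\binom k2$ and
$$f(k)-f(k-1)=(k-2)\log(k-1)+\tbinom{k-1}{2}\log\tfrac{k}{k-1}\le2\Lambda(k-1).$$
Consequently,
\begin{equation}\label{compare}
\tfrac13e(M)\le W(M)\le\Lambda\,e(M)
\end{equation}
and, for every element $c$,
\begin{equation}\label{delete}
W(M)-W(M\del c)\le2\Lambda\,d(c).
\end{equation}
The purpose of the logarithm in $f$ is to ensure that contracting an element loses much weight only when the neighbourhood of that element is dense.

\begin{lemma}\label{contract}
Let $v$ be an element of a simple $GF(q)$-representable matroid $M$, and let $Y$ be its set of neighbours. Then
$$W(M)-W(\si(M/v))\le q\Lambda|Y|+200\Lambda^3e_M(Y).$$
\end{lemma}

\begin{proof}
The lines through $v$ contribute at most $q\Lambda|Y|$ to $W(M)$. Every other line is in exactly one plane through $v$, and these planes correspond to the lines of $\si(M/v)$. Fix such a plane $P$. Its \emph{legs} are the sets $L-v$, where $L$ is a line with $v\in L\subseteq P$. If there are $t$ legs, then $t\le q+1$, and $P$ contributes $f(t)$ to $W(\si(M/v))$.

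Mark each leg with at least two elements; if there is none, mark one leg arbitrarily. An element is marked when its leg is. Let $\sigma$ be the number of unmarked legs, which is also the number of unmarked elements of $P-v$. Let $L$ be a long line contained in $P-v$. Let $a$ be its number of unmarked elements, and let $j$ be the larger of $1$ and its number of marked elements. Since $L$ meets each leg at most once,
$$|L|\le a+j\le\sigma+j\le t.$$
Call $L$ \emph{light} if $j=1$ or $a\ge9\Lambda j$, and \emph{heavy} otherwise.

\begin{sublemma}\label{light}
The light lines of $P$ have total weight at most $f(t)$.
\end{sublemma}

Let $L$ be light, so that $a\ge2$. We claim that $\varphi(x)=f(x+j)/\binom x2$ is non-decreasing on $[a,\sigma]$. If $j=1$, then $\varphi(x)=\log(x+1)$. Otherwise $x\ge9\Lambda j\ge18$ and $\log(x+j)\le\Lambda$, so
\begin{align*}
\frac{\varphi'(x)}{\varphi(x)}
&=\frac{1}{(x+j)\log(x+j)}-\left(\frac1x-\frac1{x+j-1}\right)-\left(\frac1{x-1}-\frac1{x+j-2}\right)\\
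&\ge\frac1{2x\Lambda}-\frac{2j}{(x-1)^2}\ \ge\ \frac1{2x\Lambda}-\frac{4j}{x^2}\ >\ 0.
\end{align*}
This proves the claim. Hence $f(|L|)\le f(a+j)\le f(t)\binom a2/\binom\sigma2$. Each pair of unmarked elements is on only one line, so the numbers $\binom a2$ sum to at most $\binom\sigma2$, and \ref{light} follows.

Now let $L$ be heavy. Then $j\ge2$, so $P$ has at least two marked legs, and the $j$ marked elements of $L$ are in $Y$. Moreover, $|L|\le10\Lambda j$, so
$$f(|L|)\le50\Lambda^3j^2\le200\Lambda^3\tbinom j2.$$
The $\binom j2$ pairs of marked elements of $L$ are adjacent, and lie on no other line. Thus the heavy lines in all planes through $v$ have total weight at most $200\Lambda^3e_M(Y)$. Together with \ref{light}, this proves the lemma.
\end{proof}

\begin{lemma}\label{sparse}
If $q$ is sufficiently large, then $W(M)\le\alpha|E(M)|$ for all $M$ in $\cS_q$.
\end{lemma}

\begin{proof}
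By (\ref{compare}), the inequality holds when $|E(M)|\le2\alpha/\Lambda$, and in particular when $|E(M)|\le2(q+1)$. Assume the lemma fails. Then we can choose $N$ in $\cS_q$, with $n=|E(N)|$ as small as possible, such that
\begin{equation}\label{minimal}
n\ge2(q+1)\qquad\text{and}\qquad W(N)>\alpha(n-q-1).
\end{equation}
Every member of $\cS_q$ with fewer than $n$ elements satisfies the lemma. Also $\tfrac12\alpha n<W(N)\le\tfrac12\Lambda n^2$, so $n>\alpha/\Lambda>m$. Thus $r(N)\ge4$. If $r(N)=4$, then Lemma~\ref{rank4} gives $e(N)\le\min\{n^2,\beta^2\}\le\beta n$, whence $W(N)\le\Lambda\beta n<\tfrac12\alpha n$, a contradiction. Therefore $r(N)\ge5$.

Let $v$ be an element with the fewest neighbours, let $Y$ be its set of neighbours, and let $d=|Y|$.

\begin{sublemma}\label{degree}
$\alpha/(2\Lambda)<d\le7\alpha$.
\end{sublemma}

By minimality, $W(N\del v)\le\alpha(n-q-2)$. The lower bound follows from (\ref{delete}) and (\ref{minimal}). By (\ref{compare}) and (\ref{delete}), we have $\tfrac16nd\le W(N)\le\alpha n+2\Lambda d$. Since $n\ge84\Lambda$ for large $q$, this gives the upper bound.

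\begin{sublemma}\label{3conn}
$\si(N/v)$ is $3$-connected.
\end{sublemma}

Suppose $(X_1,X_2)$ is a $1$- or $2$-separation of $\si(N/v)$. As this matroid is simple, neither side is spanning. Hence the sets $A_i=\cl_N(X_i\cup v)$ are proper flats of $N$ whose union is $E(N)$, and $r(A_1)+r(A_2)\le r(N)+2$. By submodularity, $r(A_1\cap A_2)\le2$, so $|A_1\cap A_2|\le q+1$.

Every long line has two elements in $A_1$ or two in $A_2$, and so is contained in one of these flats. In particular, an element outside $A_2$ has all of its neighbours in $A_1$. Thus $|A_1|\ge d\ge2(q+1)$ by \ref{degree}, and likewise for $A_2$. The choice of $N$ now gives
\begin{align*}
W(N)&\le W(N|A_1)+W(N|A_2)\\
&\le\alpha\bigl(|A_1|+|A_2|-2(q+1)\bigr)\le\alpha(n-q-1).
\end{align*}
This contradicts (\ref{minimal}), so \ref{3conn} holds.

\begin{sublemma}\label{dense}
$e_N(Y)\ge\alpha d/(800\Lambda^3)$.
\end{sublemma}

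By \ref{3conn} and Lemma~\ref{planes}, the matroid $\si(N/v)$ is in $\cS_q$. It has at most $n-\tfrac12d$ elements, so its weight is at most $\alpha(n-\tfrac12d)$. By Lemma~\ref{contract} and (\ref{minimal}),
$$200\Lambda^3e_N(Y)\ge\alpha\left(\tfrac12d-q-1\right)-q\Lambda d.$$
By \ref{degree}, the right side is at least $\tfrac14\alpha d$ when $q$ is large. This proves~\ref{dense}.

Let $S$ be the number of tuples $(x,b_1,b_2,b_3,b_4)$ of elements of $Y$ such that $B=\{b_1,b_2,b_3,b_4\}$ has rank four and $x$ is adjacent to each $b_i$. We estimate $S$ in two ways.

Suppose $x$ has $D_x$ neighbours in $Y$. If $b_1,\dots,b_4$ are chosen in turn, each must avoid a flat of rank at most three, which has at most $m$ elements. So $x$ begins at least $\max\{D_x-m,0\}^4$ tuples. By \ref{dense}, the average of $D_x$ over $Y$ is at least $\alpha/(400\Lambda^3)$, which exceeds $2m$. By convexity,
\begin{equation}\label{lower}
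S\ge d\left(\frac{\alpha}{800\Lambda^3}\right)^4.
\end{equation}

By Lemma~\ref{four}, at most $160q^{5/4}d^4$ of the tuples have $x\notin\cl(B)$. Each of the others lies in a unique rank-$4$ flat $F$. Fix $F$, let $y=|Y\cap F|$, and let $\iota_F$ be the number of ordered bases of $F$ contained in $Y$. If $y\le2m$, then $F$ contains at most $2m\,\iota_F$ tuples. If $y>2m$, then $\iota_F\ge(y/2)^4$. Two elements of $F$ are adjacent in $N$ exactly when they are adjacent in $N|F$, so Lemma~\ref{rank4} gives
$$e_N(Y\cap F)\le\min\{y^2,\beta^2\}\le\beta y.$$
Choosing $(x,b_1)$ first, we see that $F$ contains at most $2\beta y^4\le32\beta\,\iota_F$ tuples. Since $\sum_F\iota_F\le d^4$, we conclude that $S\le33\beta d^4$ for large $q$.

Comparing this with (\ref{lower}) and using $d\le7\alpha$, we get $\alpha=O(\Lambda^{12}\beta)$. As $\alpha/\beta=q^{0.005}$, this is false for all sufficiently large $q$.
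\end{proof}

We now fix $q_0$ so that, for all $q\ge q_0$, Lemma~\ref{sparse} applies and
\begin{equation}\label{q0}
1+6\alpha\le q^{1.496}<\tfrac12q^{3/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{conn}]
By Lemma~\ref{planes}, $M$ is in $\cS_q$. By (\ref{compare}) and Lemma~\ref{sparse}, $e(M)\le3\alpha|E(M)|$, so some element $v$ has at most $6\alpha$ neighbours. Then $|E(M)|-\varepsilon(M/v)\le1+6\alpha\le q^{1.496}$.
\end{proof}

\section{The densest matroids with no $M(K_4)$-minor}

We finish by deducing Theorems~\ref{main} and~\ref{exact}. Let $q\ge q_0$, and put $u=\max\{h_q(3)-1,\,q^{3/2}\}$ and $w=q^{1.496}$. For a positive integer $r$, define
$$H(r)=\begin{cases}
1+\frac{r-1}{2}\,u&\text{if $r$ is odd},\\[2pt]
1+\frac{r-2}{2}\,u+w&\text{if $r$ is even}.
\end{cases}$$
By (\ref{q0}), we have $2w<u$. Hence, for $r\ge2$,
\begin{equation}\label{step}
H(r-1)+w\le H(r),
\end{equation}
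with strict inequality when $r$ is odd. Similarly,
\begin{equation}\label{glue}
H(r_1)+H(r_2)-1\le H(r_1+r_2-1),
\end{equation}
with strict inequality when both $r_1$ and $r_2$ are even.

\begin{lemma}\label{induct}
Let $M$ be a member of $\cM_q$ of positive rank $r$. Then $|E(M)|\le H(r)$. If equality holds and $r=2k+1\ge3$, then $M$ is an iterated parallel connection of $k$ rank-$3$ members of $\cM_q$, each of size $u+1$.
\end{lemma}

\begin{proof}
The result is immediate for $r\le3$. Let $r\ge4$ and use induction on $r$. If $M$ is disconnected, then (\ref{glue}) and (\ref{step}) give $|E(M)|\le H(r-1)+1<H(r)$. If $M$ is $3$-connected, then Theorem~\ref{conn} gives $|E(M)|\le H(r-1)+w$. By (\ref{step}), this is at most $H(r)$, and is less than $H(r)$ when $r$ is odd.

In the remaining case, $M$ is a $2$-sum, with basepoint $p$, of matroids $M_1$ and $M_2$ that are isomorphic to minors of $M$. Their ranks $r_1$ and $r_2$ sum to $r+1$. As $M$ is simple, each $r_i$ is at least two, each $M_i\del p$ is simple, and at most one of $M_1$ and $M_2$ has an element other than $p$ that is parallel to $p$. Therefore
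$$|E(M)|\le\varepsilon(M_1)+\varepsilon(M_2)-1\le H(r_1)+H(r_2)-1\le H(r).$$
Suppose $r$ is odd and equality holds throughout. The first equality means that one of $M_1$ and $M_2$ does have such an element, so $M$ is isomorphic to a parallel connection of $\si(M_1)$ and $\si(M_2)$. The last means that $r_1$ and $r_2$ are odd. The middle one then allows us to apply the induction hypothesis to $\si(M_1)$ and $\si(M_2)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{exact}]
By Proposition~\ref{rank3}, we have $u\le q^{3/2}+2q$, so Lemma~\ref{induct} gives the upper bound in Theorem~\ref{main}.

Parallel connection preserves simplicity and $GF(q)$-representability. Moreover, since $M(K_4)$ is $3$-connected, a parallel connection has an $M(K_4)$-minor only if one of its two parts does; see \cite[Sections~7.1 and~8.3]{Ox11}. Thus an iterated parallel connection of $k$ largest rank-$3$ members of $\cM_q$ is in $\cM_q$. It has rank $2k+1$ and size $k(h_q(3)-1)+1$. Adding a coloop when $r$ is even, we obtain
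$$h_q(r)\ge(h_q(3)-1)\left\lfloor\tfrac{r-1}{2}\right\rfloor+1$$
for every positive integer $r$.

Now let $q$ be a square. Then $h_q(3)-1\ge q^{3/2}$ by Proposition~\ref{rank3}, which completes the proof of Theorem~\ref{main}. It also shows that $u=h_q(3)-1$. The last lower bound therefore equals $H(r)$ for odd $r$, and equals $H(r)-w$ for even $r$. Every assertion of Theorem~\ref{exact} now follows from Lemma~\ref{induct} and Proposition~\ref{rank3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br71} T.H.\ Brylawski, A combinatorial model for series-parallel networks, Trans. Amer. Math. Soc. 154 (1971), 1--22.

\bibitem{CGOW} R.\ Campbell, K.\ Grace, J.\ Oxley, G.\ Whittle, On density-critical matroids, arXiv preprint, 2019.

\bibitem{FM01} P.\ Fischer, J.\ Matou\v{s}ek, A lower bound for families of Natarajan dimension $d$, J. Combin. Theory Ser. A 95 (2001), 189--195.

\bibitem{Ge11} J.\ Geelen, Small cocircuits in matroids, European J. Combin. 32 (2011), 795--801.

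\bibitem{GW03} J.\ Geelen, G.\ Whittle, Cliques in dense $GF(q)$-representable matroids, J. Combin. Theory Ser. B 87 (2003), 264--269.

\bibitem{KST} T.\ K\H{o}v\'ari, V.T.\ S\'os, P.\ Tur\'an, On a problem of K.\ Zarankiewicz, Colloq. Math. 3 (1954), 50--57.

\bibitem{Ku88} J.P.S.\ Kung, The long-line graph of a combinatorial geometry. I. Excluding $M(K_4)$ and the $(q+2)$-point line as minors, Quart. J. Math. Oxford (2) 39 (1988), 223--234.

\bibitem{Ku93} J.P.S.\ Kung, Extremal matroid theory, in: Graph Structure Theory, Contemp. Math. 147, Amer. Math. Soc., Providence, 1993, pp.\ 21--61.

\bibitem{Ma68} W.\ Mader, Homomorphies\"atze f\"ur Graphen, Math. Ann. 178 (1968), 154--168.

\bibitem{Ma72} W.\ Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte, Abh. Math. Sem. Univ. Hamburg 37 (1972), 86--97.

\bibitem{MV24} S.\ Mattheus, J.\ Verstraete, The asymptotics of $r(4,t)$, Ann. of Math. (2) 199 (2024), 919--941.

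\bibitem{NNR} P.\ Nelson, S.\ Norin, F.\ Rivera Omana, On the density of matroids omitting a complete-graphic minor, arXiv:2306.15061.

\bibitem{ON72} M.E.\ O'Nan, Automorphisms of unitary block designs, J. Algebra 20 (1972), 495--511.

\bibitem{Ox87} J.G.\ Oxley, A characterization of the ternary matroids with no $M(K_4)$-minor, J. Combin. Theory Ser. B 42 (1987), 212--249.

\bibitem{Ox11} J.\ Oxley, Matroid Theory, Second edition, Oxford Univ.\ Press, New York, 2011.

\end{thebibliography}
\end{document}
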